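\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\title[Centralizers in the Weyl algebra]{Centralizers of unbounded gonality in the first Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the curves attached to centralizers in the first complex Weyl algebra have unbounded gonality. For every $g\ge 2$ they include a $(g+1)$-dimensional family of smooth curves of genus $g$ whose general member is Brill--Noether general. We determine, up to birational equivalence, the curves of all commutative subalgebras of rank two with the same leading form as Dixmier's example. We also show that a general pointed curve of genus at most three arises from a commutative subalgebra.
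\end{abstract}
\maketitle

\section{Introduction}
Let $A=\C\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the first Weyl algebra and let $D$ be its quotient division algebra. By work of Burchnall and Chaundy \cite{BC} and Amitsur \cite{Am}, the centralizer of a non-scalar element of $A$ is commutative. It has the form $\cO(C\setminus\{p\})$, where $p$ is a smooth point of an integral projective curve $C$, called the \emph{spectral curve}. The \emph{rank} of a commutative subalgebra is the greatest common divisor of the orders of its elements as differential operators.

The problem of which curves occur goes back to Dixmier \cite{Di}, who found centralizers of genus one in 1968. Mironov \cite{Mi} constructed hyperelliptic examples of every genus, and Mokhov \cite{Mo} obtained such examples in every rank greater than one. Mironov and Zheglov \cite{MZ} studied their orbits under ${\rm Aut}(A)$. Davletshina and Mironov \cite{DM} treated a general curve of genus two with $p$ a Weierstrass point. Ivlev \cite{Iv} recently constructed commuting operators of rank two with trigonal spectral curves of genus three. As far as we know, no spectral curve in $A$ of gonality greater than three has been found, and the known families of smooth curves have a number of moduli that is bounded independently of the genus.

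This leaves open whether spectral curves in $A$ must be special, and in particular whether their gonality is bounded. Restrictions of this kind do hold elsewhere. The free skew field has non-rational centralizers \cite{DV}, but Vol\v{c}i\v{c} \cite{Vo} has shown that over $\C$ its subfields have genus at most one.

A smooth curve of genus $g$ is \emph{Brill--Noether general} if it has no linear series of degree $d$ and dimension $r$ with $(r+1)(g-d+r)>g$. It then has the largest possible gonality, $\lfloor (g+3)/2\rfloor$. Our main result settles the question above.

\begin{thm}\label{thm: main1}
Let $g\ge2$. There is an irreducible subvariety of dimension $g+1$ in the moduli space $\mathcal M_g$ whose general member $C$ is Brill--Noether general and has a point $p$ for which $\cO(C\setminus\{p\})$ is isomorphic to a centralizer of rank two in $A$.
\end{thm}

The construction has a converse. Give $x$ and $\partial$ weights $2$ and $3$, so that each nonzero operator has a leading form in $\C[x,\xi]$. We say that a commutative subalgebra has \emph{Dixmier type} if it has rank two and its leading forms are scalar multiples of powers of $x^3-\xi^2$. After rescaling $x$, this covers Dixmier's examples and Mironov's examples with cubic potential.

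Given $\alpha\in\C$, put $t=v^2-u^3-\alpha u\in\C[u,v]$. The substitution
$$u=t^2+wt,\qquad v=(u^3+\alpha u+t)^{1/2}=t^3+\tfrac32wt^2+\cdots$$
expands each $P\in\C[u,v]$ in $\C[w]((t^{-1}))$. We call $P$ \emph{linear} if its expansion has degree exactly one in $t$. The first examples are $t$, $u-t^2$ and $v-t^3-\frac32t(u-t^2)$. We shall see that linear polynomials are irreducible.

\begin{thm}\label{thm: main2}
The fields of fractions of the subalgebras of Dixmier type are, up to isomorphism, precisely the rational function field and the function fields of the plane curves $P=0$, where $\alpha\in\C$ and $P$ is linear.
\end{thm}

In low genus, other leading forms supply enough parameters to reach the general curve.

\begin{thm}\label{thm: main3}
The algebra $\cO(C\setminus\{p\})$ embeds in $A$ if $C$ is any smooth curve of genus two and $p$ is not a Weierstrass point, or if $(C,p)$ is a general pointed curve of genus three.
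\end{thm}

Our construction resembles the device that Bell \cite{Be} used to bound the Gelfand--Kirillov dimension of the centralizer of an element $a$. He adjoins a central indeterminate $t$ and works with $a\otimes1-1\otimes t$. The quotient of $D[t]$ by the left ideal that this element generates is one-dimensional over $D$, and its endomorphism ring is the centralizer of $a$. Any element of degree one in $t$ gives a one-dimensional quotient, and so everything that commutes with it maps to $D$. We apply this inside a two-dimensional commutative subalgebra of $A[t]$, where cancellation produces elements of degree one that define curves of every genus.

These curves are degenerate forms of the Du Val curves of Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS}, who proved Brill--Noether generality in their setting. They are also analogues of the tangential covers of Treibich and Verdier \cite{TV}. What is new here is their connection with centralizers in $A$.

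\section{Proofs}
We begin with a formula for a point of an elliptic curve with coordinates in a division algebra. It specializes to Dixmier's operators when $ab-ba=1$. For the existence of such points in free skew fields, see \cite{DV,Vo}.

\begin{lem}\label{lem: ell}
Let $\Delta$ be a division algebra over a field $k$, let $f=u^3+f_2u^2+f_4u+f_6\in k[u]$, and let $h\in k$. Given $a,b\in\Delta$ with $c:=ab-ba\ne0$, put
$$s=(f(a)-hb-b^2)c^{-1},\qquad X=s^2-f_2-a-cac^{-1},\qquad Y=Xs-sa-b-h.$$
Then $XY=YX$ and $Y^2+hY=f(X)$.
\end{lem}
\begin{proof}
Let $T=\Delta\otimes_k k[u,v]/(v^2+hv-f(u))$. The module $N=T/T(u-a)$ has left $\Delta$-basis $1,v$. Its element $n=v-b$ satisfies
$$(u-a)n=c,\qquad vn=f(a)-(h+b)v=\lambda n,\quad\text{where }\lambda=s(u-a)-h-b.$$
Thus $n,un$ is a basis of $N$, and the annihilator of $n$ in $\Delta[u]$ is generated by $Q=(u-cac^{-1})(u-a)$.

The module $M=T/T(v-\lambda)$ maps onto $N$ by $1\mapsto n$. We have $M\cong\Delta[u]/\Delta[u]\Pi$, where $\Pi=f-h\lambda-\lambda^2$ is a monic cubic. Hence $Q$ is a right factor of $\Pi$, and the coefficient of $u^2$ shows that $\Pi=(u-X)Q$. The kernel of $M\to N$ is one-dimensional, spanned by the class $e$ of $Q$, and $ue=Xe$. The element $ve$ of this kernel is represented by $Q\lambda-s\Pi$, which has degree at most two and has $Y$ as its coefficient of $u^2$. So $ve=Ye$. Since $u$ and $v$ are central, $X$ and $Y$ satisfy the same relations as $u$ and $v$.
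\end{proof}

We next describe the curves. Fix a polynomial
\begin{equation}\label{eq: F}
F=u^3+f_2(t)u^2+f_4(t)u+f_6(t),\qquad \deg f_2,\ \deg f_4\le1,\quad \deg f_6\le2,
\end{equation}
and let $S=\C[t,u,v]/(v^2-F)$. Let $\Sigma$ be the closure of ${\rm Spec}\,S$ in $\mathbb P(1,1,2,3)$, with coordinates $(z:t:u:v)$. This is an integral Gorenstein surface on which $\cO(1)=\omega_\Sigma^{-1}$ has self-intersection $1$. The forms of degree $g$ on $\Sigma$ make up a space of dimension $1+g(g+1)/2$. The curve $B=\{z=0\}$ is a cuspidal cubic, parametrized by $(t:\eta)\mapsto(0:t:\eta^2:\eta^3)$. Notice that the restriction to $B$ of a form of degree $g$ never involves the monomial $t^{g-1}\eta$.

For $\theta\in\C$, the point $e_\theta=(0:\theta:1:1)$ is a smooth point of both $B$ and $\Sigma$. Let $\pi:Z_\theta\to\Sigma$ be its blow-up, with exceptional curve $E$, and let $\widetilde B$ be the strict transform of $B$. Let $V_g(\theta)$ be the space of forms of degree $g$ that vanish to order at least $g-1$ at $e_\theta$. Each nonzero $P\in V_g(\theta)$ defines an effective divisor
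$$C_P=\pi^*\{P=0\}-(g-1)E.$$
We call $C_P$ a \emph{Du Val curve} if $\theta\neq0$, $g\ge1$, and $z$ does not divide $P$. We also write $P$ for the element of $S$ obtained by setting $z=1$.

\begin{lem}\label{lem: curves}
We have $\dim V_g(\theta)=g+1$ for all $\theta\in\C$ and $g\ge0$. If $C_P$ is a Du Val curve, then, after scaling $P$,
\begin{equation}\label{eq: top}
P|_B=(t-\theta\eta)^{g-1}\bigl(t+(g-1)\theta\eta\bigr).
\end{equation}
In this case $P$ has order exactly $g-1$ at $e_\theta$, and $C_P$ has arithmetic genus $g$. Moreover, $C_P$ meets $\widetilde B$ only at $p=e_{(1-g)\theta}$, where it is smooth and transverse to $\widetilde B$.
\end{lem}
\begin{proof}
Let $g\ge 1$ and $P\in V_g(\theta)$. Then $P|_B$ is divisible by $(t-\theta\eta)^{g-1}$ and does not involve $t^{g-1}\eta$, so it is a scalar multiple of the form in \eqref{eq: top}. The kernel of restriction is $zV_{g-1}(\theta)$, and hence $\dim V_g(\theta)\le g+1$ by induction. Equality holds because $V_g(\theta)$ is defined by $g(g-1)/2$ linear conditions.

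For a Du Val curve we have $p\neq e_\theta$. By \eqref{eq: top}, the curve $P=0$ meets $B$ with multiplicity $g-1$ at $e_\theta$ and multiplicity one at $p$. This gives the assertions about the order of $P$ and about $\widetilde B$. Finally, $C_P^2=g^2-(g-1)^2$ and $C_P\cdot K_{Z_\theta}=-1$, so adjunction gives the genus.
\end{proof}

Suppose that $\theta\ne0$. The functions $t^{-1}$ and $ut^{-2}-\theta^{-2}$ are local coordinates at $e_\theta$. The completion of $Z_\theta$ along the affine line $E\setminus\widetilde B$ therefore has coordinate ring
$$\Lambda=\C[w][[t^{-1}]],\qquad\text{where } u=\theta^{-2}t^2+wt.$$
This gives an inclusion $S\subseteq\Lambda[t]$, in which $v$ is the square root of $F$ with leading term $\theta^{-3}t^3$. A form of degree $g$ and of order $m$ at $e_\theta$ gives a series of degree $g-m$ in $t$. Thus the equations of Du Val curves are exactly the elements of $S$ whose expansions have degree one.

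We say that commuting elements $X,Y\in A[t]$ \emph{realize} $(F,\theta)$ if
$$Y^2=F(t,X),\qquad X=\theta^{-2}t^2+\sigma t+\rho,\qquad Y=\theta^{-3}t^3+\text{lower terms in }t,$$
where $\sigma\in A\setminus\C$, $\rho\in A$, and $X(\lambda)\notin\C$ for every $\lambda\in\C$. We then let $\phi:S\to A[t]$ be the homomorphism sending $t,u,v$ to $t,X,Y$. The next lemma is the main step.

\begin{lem}\label{lem: embed}
Suppose that $X,Y$ realize $(F,\theta)$. Then $\deg_t\phi(P)$ is the degree of the expansion of $P$, for every nonzero $P\in S$. If $C=C_P$ is an integral Du Val curve, then there is an embedding $\psi:\C(C)\to D$ that takes $\cO(C\setminus\{p\})$ into $A$.
\end{lem}
\begin{proof}
The substitution $w\mapsto\sigma+\rho t^{-1}$ defines a homomorphism $\Lambda[t]\to A((t^{-1}))$ that takes $\Lambda$ into $A[[t^{-1}]]$. It preserves degrees, because $\sigma$ is transcendental over $\C$. It sends $u$ to $X$. The image of $v$ commutes with $Y$ and has the same square and leading term, so it equals $Y$. This homomorphism therefore extends $\phi$, and we denote it by $\phi$ too. The first assertion follows.

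For a Du Val curve, we now have $\phi(P)=Ut+V$ with $U,V\in A$ and $U\ne0$. The module $D[t]/D[t]\phi(P)$ has left $D$-basis $1$, and $\phi(S)$ acts on it by right multiplication. Consequently the rule
$$\psi(r)\equiv\phi(r)\pmod{D[t]\phi(P)},\qquad\psi(r)\in D,$$
defines a homomorphism $\psi:S/(P)\to D$. If $\psi$ were not injective, its image would be $\C$. Putting $\lambda=\psi(t)$, we would get $X(\lambda)=\psi(u)\in\C$, a contradiction. So $\psi$ extends to $\C(C)$.

Let $r\in\cO(C\setminus\{p\})$. On ${\rm Spec}\,S$ it is represented by some $r_0\in S$. As $C\cap E\subseteq E\setminus\widetilde B$, it is represented along $C\cap E$ by some $r_1\in\Lambda$, and $r_0-r_1\in\Lambda[t]P$. Hence
$$\phi(r_0)-\phi(r_1)=(Q_++Q_-)\phi(P)$$
with $Q_+\in A[t]$ and $Q_-\in t^{-1}A[[t^{-1}]]$. Since $\phi(P)$ has degree one,
$$\phi(r_0)-Q_+\phi(P)=\phi(r_1)+Q_-\phi(P)\in A[t]\cap A[[t^{-1}]]=A.$$
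This element is $\psi(r)$.
\end{proof}

Let $F=u^3+\alpha u+t$. We apply Lemma \ref{lem: ell} in $D(t)$, with $k=\C(t)$, $f=F$, $h=0$, $a=x$ and $b=-\theta\partial$. It shows that $(F,\theta)$ is realized by
\begin{equation}\label{eq: XY}
X=s^2-2x,\qquad Y=Xs-sx-b,\qquad\text{where } s=\theta^{-1}(t+x^3+\alpha x-b^2).
\end{equation}

\begin{lem}\label{lem: max}
Let $F=u^3+\alpha u+t$, let $\theta\neq0$, and put $\Gamma=x^3-\theta^2\xi^2$. Every Du Val curve $C$ is integral. If $r\in R:=\cO(C\setminus\{p\})$ has a pole of order $n$ at $p$, then the leading form of $\psi(r)$ is a nonzero multiple of $\Gamma^n$. In particular, $\psi(R)$ has rank two. If $C$ is smooth, then $\psi(R)$ is the centralizer in $A$ of each of its non-scalar elements.
\end{lem}
\begin{proof}
No form of degree $m\ge1$ restricts to $(t-\theta\eta)^m$ on $B$. Hence every nonconstant element of $S$ has an expansion of positive degree, and the elements of degree one are irreducible. They are prime, because $S=\C[u,v]$. No component of $C$ lies in $\widetilde B\cup E$, so $C$ is integral.

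Weights and leading forms extend multiplicatively to $D$. Give $t$ weight $6$ in $A[t]$. The leading forms of $X$ and $Y$ are then $\eta^2$ and $\eta^3$, where $\eta=(t+\Gamma)/\theta$. By \eqref{eq: top}, the leading form of $\phi(P)=Ut+V$ is
$$(-\Gamma)^{g-1}\bigl(gt+(g-1)\Gamma\bigr).$$
If $g\ge2$, it follows that $\psi(t)=-U^{-1}V$ has leading form $(1-g)\Gamma/g$. If $g=1$, then $\psi(t)\in\C$ and $\psi(v/u)$ has leading form $\Gamma/\theta$. In both cases, a function with a simple pole at $p$ has a nonzero multiple of $\Gamma$ as its leading form.

The negative of the weight is a valuation on $\C(C)$. Its centre is $p$, since nonconstant elements of $\psi(R)\subseteq A$ have positive weight. This proves the assertion about leading forms. The order of $\psi(r)$ is $2n$ and all large $n$ occur, so the rank is two.

Let $R'$ be the centralizer of a non-scalar element of $\psi(R)$, and let $y\in R'$ have weight $m$ and leading form $\bar y$. Then $\bar y$ Poisson-commutes with $\Gamma$. Thus $\bar y^6/\Gamma^m$ is killed by both the Hamiltonian vector field of $\Gamma$ and the weighted Euler field, and so it is constant. As $\Gamma$ is irreducible, $\bar y$ is a multiple of a power of $\Gamma$. It follows that $R'/\psi(R)$ is finite-dimensional. Hence $R'$ lies in $\psi(\C(C))$ and is integral over $\psi(R)$. If $C$ is smooth, this gives $R'=\psi(R)$.
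\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Take $F=u^3+u+t$. By Lemma \ref{lem: curves}, the spaces $V_g(\theta)$ form a vector bundle of rank $g+1$ over the $\theta$-line. Its projectivization $\mathcal P$ is irreducible of dimension $g+1$. The surfaces $Z_\theta$ are the fibres of the blow-up of $\Sigma\times\mathbb A^1$ along the section $\theta\mapsto e_\theta$. The curves $C_P$ form a relative effective Cartier divisor, and hence a flat proper family over $\mathcal P$.

If $\theta\neq0$, the divisors defined by $z^g,z^{g-1}t\in V_g(\theta)$ have no common point on the smooth surface $Z_\theta\setminus\widetilde B$. By Bertini's theorem and Lemma \ref{lem: curves}, a general $C_P$ is smooth of genus $g$.

Now take $\theta=0$ and $P=\prod_{i=1}^g(t-\lambda_iz)$, with the $\lambda_i$ general. Since $t$ and $z$ give local coordinates at $e_0$, the curve $C_P$ is the union of $E\cong\mathbb P^1$ and the $g$ disjoint elliptic curves $v^2=u^3+u+\lambda_i$, each meeting $E$ transversally at one point. The $j$-invariant is a nonconstant function of $\lambda_i$. Therefore the stable models of these curves form a $g$-dimensional subset of the boundary of $\overline{\mathcal M}_g$.

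Let $W\subseteq\overline{\mathcal M}_g$ be the closure of the image of the open subset of $\mathcal P$ where $C_P$ is connected and at worst nodal. Then $W$ is irreducible, meets $\mathcal M_g$, and contains the boundary subset just described. So $\dim W=g+1$.

We use the following result of Eisenbud and Harris \cite[Theorem 1.1]{EH}: over $\C$, the stable model of a smooth rational curve with $g$ elliptic tails is not a limit of smooth curves having a linear series of degree $d$ and dimension $r$ with $(r+1)(g-d+r)>g$. Only finitely many pairs $(r,d)$ need be considered, so a general member of $W$ is Brill--Noether general. Lemmas \ref{lem: embed} and \ref{lem: max} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
The linear polynomials are the equations of the Du Val curves for $F=u^3+\alpha u+t$ and $\theta=1$. Their function fields occur by Lemma \ref{lem: max}, and the rational function field comes from $\C[x^3-\partial^2]$.

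Conversely, let $R$ have Dixmier type and let $K\subseteq D$ be its field of fractions. Put $b=-\partial$ and $\Gamma=x^3-\xi^2$. The algebra $R$ has a basis of monic operators of distinct even orders, in which every large even order occurs. In particular, $K$ has transcendence degree one. We regard $M=AK\subseteq D$ as a module over $A_K=A\otimes K$, with $K$ acting by right multiplication, and we write scalars from $K$ on either side. Then
\begin{equation}\label{eq: rank}
M\text{ is torsion-free over }A\quad\text{and}\quad\dim_D(D\otimes_AM)=1.
\end{equation}
Comparing orders shows that $A$ is a finitely generated torsion-free module of rank two over $\C[x]\otimes R$. Hence $M$ is free of rank two over $K[x]$.

We first define a degree function on $M$. Let $M_n$ be the $K$-span of the operators of weight at most $n$. The associated graded module is a quotient of $K[x,\xi]$ that is killed by a power of $\Gamma$. It is therefore finite over $K[x]$, and it has the same rank as $M$. Since $\Gamma$ is irreducible of degree two in $\xi$, this module agrees in all degrees greater than some $n_0$ with $K[x,\xi]/(\Gamma)=K[\tau^2,\tau^3]$. Here $x$ and $b$ act as $\tau^2$ and $\tau^3$.

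For $0\neq m\in M$ and large $j$, the element $x^jm$ lies outside $M_{n_0}$, and so it has a leading term $\kappa\tau^n$. We define the leading term of $m$ to be $\kappa\tau^{n-2j}$ and its degree to be $n-2j$. These are independent of the large integer $j$. The elements $x$ and $b$ multiply all leading terms by $\tau^2$ and $\tau^3$; for $b$, use $x^jb=bx^j+jx^{j-1}$. The elements of degree at most $n_0$ lie in the finite-dimensional space $M_{n_0}$, so there is a least degree $d$.

We next normalize $x$ and $b$. Put $m_5=xb$, $m_4=x^2$, $m_3=b$ and $m_2=x$. Suppose that $2\le j\le5$, and that an operator
$$H=x^3-b^2+\sum_{j<i\le 5}c_im_i,\qquad c_i\in\C,$$
raises degrees in $M$ by at most $j$. This holds for $j=5$. The commutators $[H,x]$ and $[H,b]$ have weights at most $3$ and $4$. So the degree $j$ part of the action of $H$ commutes with $\tau^2$ and $\tau^3$, and it is multiplication by $\kappa\tau^j$ for some $\kappa\in K$.

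We claim that $\kappa\in\C$. The elements $x^ib^\epsilon H^l$, with $\epsilon\in\{0,1\}$, form a basis of $A$. If $\kappa$ were transcendental over $\C$, they would act on leading terms by the $\C$-linearly independent elements $\kappa^l\tau^{2i+3\epsilon+jl}$. Every non-scalar element of $A$ would then strictly raise degrees. This is impossible, because $r\cdot1=1\cdot r$ for $r\in R$.

We may thus replace $H$ by $H-\kappa m_j$ and continue, until $H$ raises degrees by at most one. Now complete the square in $b$ and the cube in $x$. These substitutions preserve $[x,b]=1$ and all leading forms. After renaming the generators, we may assume for some $\alpha\in\C$ that
$$s_0=x^3+\alpha x-b^2$$
raises degrees by at most one. Choose $e\in M$ of degree $d$.

Suppose first that $M$ has no element of degree $d+1$. Then $e,be$ is a $K[x]$-basis of $M$, and $s_0e=\kappa e$ for some $\kappa\in K$. Comparing ranks over $K[x]$ gives $M\cong A_K/A_K(s_0-\kappa)$. By \eqref{eq: rank} we have $\kappa\notin\C$. Thus $D\otimes_AM\cong D\otimes_{\C(s_0)}K$ has dimension $[K:\C(\kappa)]$, and so $K=\C(\kappa)$.

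In the remaining case, we can choose a $K[x]$-basis $e,e'$, with $e'$ of degree $d+1$, such that
$$be=(x-u_0)e'+v_0e,\qquad be'=\beta e+\gamma e',$$
where $u_0,v_0\in K$ and $\beta,\gamma\in K[x]$. Then
$$s_0e=\bigl(x^3+\alpha x-(x-u_0)\beta-v_0^2\bigr)e+\bigl(1-(x-u_0)(\gamma+v_0)\bigr)e'.$$
Both coefficients must lie in $K$. Hence $\gamma=-v_0$, and $(x-u_0)\beta+v_0^2=x^3+\alpha x+t_0$ for some $t_0\in K$. In particular, $(t,u,v)\mapsto(t_0,u_0,v_0)$ defines a homomorphism $\chi:S\to K$, where $F=u^3+\alpha u+t$.

Take $s,X,Y$ as in \eqref{eq: XY} with $\theta=1$, and let $t$ act on $M$ by $t_0$. From $[s,x]=2b$ and $[s,b]=3x^2+\alpha$ we obtain the following identities in $A[t]$:
\begin{equation}\label{eq: ids}
b=xs-sX+Y,\qquad bs=x^2+xX+X^2+\alpha-sY.
\end{equation}
In $M$ we have $se=e'$ and $se'=(d\beta/dx)e=(2x+u_0)e$. Thus $Xe=u_0e$, and the first identity gives $Ye=v_0e$. We obtain a surjection $A[t]\otimes_SK\to M$ with $1\otimes1\mapsto e$. By \eqref{eq: ids}, its source is generated over $K[x]$ by $1\otimes1$ and $s\otimes1$, so it is an isomorphism.

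The kernel of $\chi$ is nonzero, since $K$ has transcendence degree one. It is not maximal, since otherwise the nonzero element $X(t_0)-u_0$ of $A$ would kill $e$. So it is generated by an irreducible $P\in S=\C[u,v]$. Let $K_0\subseteq K$ be the field of fractions of $S/(P)$, and put $N=D[t]/D[t]\phi(P)$.

For each maximal ideal $\mathfrak m$ of $S$ we have $N\mathfrak m=N$, because $X(\lambda)-\mu$ is invertible in $D$ for all $\lambda,\mu\in\C$. Let $r\in S\setminus(P)$. Fitting's lemma gives a decomposition $N=N_0\oplus N_1$ into $(D,S)$-bimodules, with $r$ nilpotent on $N_0$ and bijective on $N_1$. The summand $N_0$ is killed by a product of maximal ideals, and so it is zero. Therefore $N$ is a vector space over $K_0$, and \eqref{eq: rank} gives
$$1=\dim_D(N\otimes_{K_0}K)=\deg_t\phi(P)\cdot[K:K_0].$$
Hence $K=K_0$, and $P$ is linear by Lemma \ref{lem: embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main3}]
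We first realize $(F,1)$ for every $F$ as in \eqref{eq: F} with $\deg f_6=2$. Write
$$F=f_0(u)+tq(u)+\delta^2t^2/4,$$
where $f_0$ is a monic cubic, $\deg q\le2$ and $\delta\ne0$. The polynomial $f_0-\delta^{-2}q^2$ is nonconstant, so it factors as $(u-r)q_1(u)$ with $r\in\C$. Put
$$a=r-\delta\,\partial x,\qquad b=\delta^{-1}(q(a)-x).$$
Then $ab-ba=x$ and $xax^{-1}=a+\delta$. In Lemma \ref{lem: ell}, with $f=f_0+tq$ and $h=\delta t$, we find
$$s=t-\delta q_1(a)\partial+\delta^{-2}\bigl(q(a)+q(a+\delta)-x\bigr)\in A[t],\qquad X=s^2-f_2-2a-\delta.$$
Grade $A$ by $\deg x=1$ and $\deg\partial=-1$. The coefficient of $t$ in $X$ has top component $-2\delta^{-2}x$, and each $X(\lambda)$ has top component $\delta^{-4}x^2$. Thus $X$ and $Y+h/2$ realize $(F,1)$.

By Lemma \ref{lem: embed}, it remains to identify $(C,p)$ with a Du Val curve for such an $F$ and $\theta=1$. A birational identification that respects the marked point is enough, provided that the arithmetic genus of the Du Val curve equals the genus of $C$.

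In genus two, write $C$ as $v^2=G(t)$, where $G$ is a monic sextic and $p$ is at infinity. We can write $G=F(t,t^2)$ with $F$ as in \eqref{eq: F} and $\deg f_6=2$. The element $P=u-t^2$ of $V_2(1)$ gives the required curve. Its marked point is one of the two points at infinity, and the hyperelliptic involution exchanges these points.

In genus three, we may assume that $C$ is a plane quartic and that $p$ is not a flex. Choose affine coordinates $t,y$ so that $p$ is the point at infinity on the $y$-axis and its tangent is the line at infinity. Give $t,y,u$ weights $1,2,2$. After scaling, $C$ has an equation
$$Q=y^3+\tfrac34t^2y^2+\text{terms of weight at most $5$ and total degree at most $4$}.$$
Substitute $y=u-t^2+\kappa t$, with $\kappa\in\C$ to be chosen, and let $Q_i$ be the part of $Q$ of weight $i$ in $t,u$. Then $Q_6=u^3-L_3^2$, where $L_3=(3tu-t^3)/2$. We look for $L=L_3+L_2+L_1+L_0$, with $L_i$ of weight $i$, such that $F=Q+L^2$ has the form \eqref{eq: F}. The conditions are
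$$Q_5+2L_3L_2\in\C tu^2,\quad Q_4+L_2^2+2L_3L_1\in\C u^2,\quad Q_3+2L_2L_1+2L_3L_0\in\C tu.$$
Set $t=1$ and work modulo $u^2$, so that $2L_3=3u-1$ is a unit. The first condition determines $L_2$, which equals $3\kappa/2$ plus a polynomial independent of $\kappa$. The coefficient of $\kappa^2$ in $Q_4+L_2^2$ is then $3u$. The second condition can be solved for $L_1$ precisely when the remainder of $Q_4+L_2^2$ modulo $u^2$ vanishes at $u=1/3$. This is a monic quadratic equation in $\kappa$, and we choose a root. The third condition then determines $L_0$.

Adding $\epsilon t^2$ to $Q$ adds $\epsilon t^2$ to this $F$. Hence the constructible set of $Q$ for which we can arrange $\deg f_6=2$ is dense, and so it contains a general $Q$.

Put $P=v-L$, so that $S/(P)=\C[t,y]/(Q)$. In $\Lambda[t]$ we have $y=(w+\kappa)t$. Thus $(v-L)(v+L)=Q$ has degree at most four, while $v+L$ has degree three. It follows that $P$ defines a Du Val curve of arithmetic genus three. The functions $t$ and $w$ both have poles at the given point $p$, so $p$ corresponds to the point of $C_P$ on $\widetilde B$. The result follows.
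\end{proof}

\section{Concluding remarks}
The embeddings are effective, since $\psi$ is computed by division with remainder in $D[t]$. For example, take $F=u^3+t$, $\theta=1$ and $P=u-t^2$, so that the curve is $v^2=t^6+t$. With $H=x^3-\partial^2$ we have $\phi(P)=2Ht+H^2-2x$, and we obtain the commuting operators
$$4\psi(v-t^3)=(H^2-6x)H,\qquad -8\psi\bigl(t(v-t^3)\bigr)=(H^2-6x)(H^2-2x).$$
Their commutativity can be checked directly from the identity $({\rm ad}\,H)^3(x)=6[H,x^2]$.

The curves in Theorem \ref{thm: main2} are allowed to be singular. In particular, that theorem shows that Mironov's hyperelliptic curves with cubic potential are birational to Du Val curves.

We have not determined whether every curve is a spectral curve in $A$. Theorem \ref{thm: main1} shows that there is no obstruction from gonality, or from the absence of linear series with negative Brill--Noether number. However, it supplies only $g+1$ of the $3g-3$ moduli. It would be interesting to know whether the function field of a very general curve of large genus embeds in $D$.

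\begin{thebibliography}{99}
\bibitem{Am} S. A. Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. 8 (1958), 1--10.
\bibitem{ABFS} E. Arbarello, A. Bruno, G. Farkas and G. Sacc\`a, \emph{Explicit Brill--Noether--Petri general curves}, Comment. Math. Helv. 91 (2016), 477--491.
\bibitem{Be} J. P. Bell, \emph{Centralizers in domains of finite Gelfand--Kirillov dimension}, arXiv:0810.3054.
\bibitem{BC} J. L. Burchnall and T. W. Chaundy, \emph{Commutative ordinary differential operators}, Proc. London Math. Soc. (2) 21 (1923), 420--440.
\bibitem{DM} V. N. Davletshina and A. E. Mironov, \emph{On commuting ordinary differential operators with polynomial coefficients corresponding to spectral curves of genus two}, Bull. Korean Math. Soc. 54 (2017), 1669--1675.
\bibitem{DV} H. Derksen and J. Vol\v{c}i\v{c}, \emph{Invariants of finite groups acting on (free) skew fields}, arXiv:2512.03223.
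\bibitem{Di} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968), 209--242.
\bibitem{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987), 359--387.
\bibitem{Iv} M. Ivlev, \emph{On commuting differential operators of rank 2 corresponding to trigonal spectral curves of genus 3}, preprint, 2025.
\bibitem{Mi} A. E. Mironov, \emph{Self-adjoint commuting ordinary differential operators}, Invent. Math. 197 (2014), 417--431.
\bibitem{MZ} A. E. Mironov and A. B. Zheglov, \emph{Commuting ordinary differential operators with polynomial coefficients and automorphisms of the first Weyl algebra}, Int. Math. Res. Not. (2016), no. 10, 2974--2993.
\bibitem{Mo} O. I. Mokhov, \emph{Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients}, Amer. Math. Soc. Transl. Ser. 2, 234 (2014), 323--336.
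\bibitem{TV} A. Treibich and J.-L. Verdier, \emph{Solitons elliptiques}, The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, 437--480.
\bibitem{Vo} J. Vol\v{c}i\v{c}, \emph{Eigenvalues of noncommutative rational functions}, arXiv:2612.35832.
\end{thebibliography}
\end{document}
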